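# Kuramoto rebellions in a single chart: a short proof of Morse–Smale transversality and of the connection graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $N$ identical, all-to-all coupled Kuramoto oscillators, Dai, Fiedler, and López-Nieto have determined the heteroclinic orbits between equilibria of positive order parameter. Two equilibria are connected exactly when their majority clusters are nested. Every connection is transverse, and every arrangement of the defecting oscillators occurs.

We give a short proof. The unstable manifold of an equilibrium consists of all configurations with the same majority cluster. The local stable manifold is a graph over the phases of the majority. Intersecting the two gives existence, transversality, and the classification at once. No phase plane analysis, shadowing, or homotopy is needed.

As a supplement, an explicit change of variables uncouples the flow on the global attractor. This yields the concatenations of finite 2-shift type.

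## 1 Introduction

### 1.1 The Kuramoto model

Consider $N\ge2$ Kuramoto oscillators [Kur75] with the same frequency $\omega$. In a rotating frame and in normalized time, their phases obey

$$\dot\vartheta_j=\frac1N\sum_{k=1}^N\sin(\vartheta_k-\vartheta_j).\tag{1.1}$$

Only phase differences modulo $2\pi$ enter. Our phase space is therefore the torus $\mathbb T^{N-1}=\mathbb R^N/(2\pi\mathbb Z^N+\mathbb R\mathbf 1)$, where $\mathbf 1=(1,\dots,1)$.

Almost all solutions synchronize. On the way they may pass saddles, at which a majority of the oscillators faces an antipodal minority. Dai, Fiedler, and López-Nieto [DFL25] classified the orbits between these saddles and proved their transversality. Burns, Malajovich, Pugh, Rajapakse, and Smale [BMPRS26] gave a closely related description by Morse theory. We reprove the theorems of [DFL25], in their terminology, without using results from either paper.

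### 1.2 Order parameter and fat clusters

Let $z_j=e^{\mathrm i\vartheta_j}$ and $Z=\frac1N\sum_kz_k$. The *order parameter* is $R=|Z|$. Equation (1.1) is the gradient flow of $NR^2/2$, so $R$ increases strictly on nonstationary orbits. It can be rewritten as

$$\dot\vartheta_j=\operatorname{Im}(Z\bar z_j),\qquad\text{or}\qquad \dot z_j=\tfrac12\,(Z-\bar Zz_j^2).\tag{1.2}$$

A *cluster* of a configuration is a maximal set of indices with the same $z_j$. A set $J\subseteq\{1,\dots,N\}$ is *fat* if $|J|>N/2$. For fat $J$, define

$$C_J=\{\vartheta\in\mathbb T^{N-1}:\ J\text{ is a cluster of }\vartheta\},\qquad \mathcal A=\bigcup_{J\text{ fat}}C_J .$$

A configuration has at most one fat cluster. Hence **the sets $C_J$ are pairwise disjoint**.

On $\mathcal A$, let $\varphi_j\in[0,2\pi)$ be the phase of oscillator $j$ minus the phase of the fat cluster. These coordinates identify $C_J$ with the open cube $(0,2\pi)^{J^c}$. Its center, where $\varphi_k=\pi$ for all $k\notin J$, is called $\Theta_J$. For $J^c=\emptyset$ this is total synchrony. The triangle inequality gives

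$$R\ \ge\ R_J:=R(\Theta_J)=(2|J|-N)/N\ >\ 0\qquad\text{on } C_J.\tag{1.3}$$

### 1.3 Invariant manifolds

The proof of the main theorem uses two textbook facts; see [PdM82].

* *Limit sets.* For a gradient flow on a closed manifold, all $\alpha$- and $\omega$-limit sets are nonempty, connected, and consist of equilibria.
* *Stable manifold theorem.* The stable set $W^s$ of a hyperbolic equilibrium is a smooth injectively immersed manifold, tangent to the stable eigenspace $E^s$. Forward orbits of a sufficiently small disc around the equilibrium in $W^s$ remain in any prescribed neighborhood of the equilibrium. Every orbit of $W^s$ enters that disc. Time reversal gives the unstable manifold $W^u$.

We abbreviate the set of connections from $\Theta_I$ to $\Theta_J$ by

$$H(I,J)=W^u(\Theta_I)\cap W^s(\Theta_J).$$

### 1.4 Outline

Section 2 states the results. Sections 3–5 contain the whole proof of the main theorem 2.1. Section 6 is a supplement on concatenation, which that proof does not use. Section 7 compares our argument with earlier ones.

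## 2 Main results

**2.1 Theorem (Connections, transversality, and rebellions).** *Let $I$ and $J$ be fat sets.*

*(i) The equilibria with $R>0$ are exactly the points $\Theta_J$. They are hyperbolic, of Morse index $|J^c|$. Every orbit with $R>0$ tends to one of them for $t\to+\infty$. If $\inf_tR>0$, it also tends to one of them for $t\to-\infty$.*

*(ii) $W^u(\Theta_I)=C_I$.*

*(iii) A nonstationary orbit from $\Theta_I$ to $\Theta_J$ exists if and only if $I\subsetneq J$. The intersection $H(I,J)$ is transverse at each of its points, and has dimension $|J|-|I|$ when nonempty.*

*Now assume $I\subsetneq J$, and call the elements of $J\setminus I$ rebels. If $J^c$ is empty, it is to be omitted below.*

*(iv) The clusters of any orbit in $H(I,J)$ are $I$, $J^c$, and the sets of a partition $K_1,\dots,K_m$ of the rebels. After renumbering, there is $0\le r\le m$ such that for all $t$*

$$0<\varphi_{K_1}<\dots<\varphi_{K_r}<\varphi_{J^c}<\varphi_{K_{r+1}}<\dots<\varphi_{K_m}<2\pi.\tag{2.1}$$

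*All these phases tend to $\pi$ for $t\to-\infty$. For $t\to+\infty$, the phase $\varphi_{J^c}$ tends to $\pi$. The rebels $j$ in $K_1,\dots,K_r$ tend to $0$ (right rebels, $s_j=-1$), and the others tend to $2\pi$ (left rebels, $s_j=+1$).*

*(v) Conversely, every ordered partition $K_1,\dots,K_m$ of $J\setminus I$, with every $0\le r\le m$, occurs for some orbit in $H(I,J)$.*

*(vi) $H(I,J)$ has exactly $2^{|J|-|I|}$ connected components, one for each sign vector $(s_j)$.*

This contains the four theorems of [DFL25]:

* Monotonicity of fat clusters, their theorem 2.1, is given by (i) and (iii).
* The left and right 3-cluster rebellions of their theorem 2.2 are the case $m=1$ of (iv) and (v).
* Transversality, their theorem 2.5, is in (iii).
* The swarm rebellions of their theorem 2.10 are (iv) and (v) for general $m$.

Those authors also work in the covering space $\sum_j\vartheta_j=0$. Transversality is local, so it lifts. An orbit in $C_I$ lifts to $\vartheta_j=\varphi_j-\frac1N\sum_k\varphi_k$. Thus the fat cluster of $\Theta_I$ sits at $-\pi|I^c|/N$. By (iv), it moves by $-\frac\pi N\sum_js_j$ along a connection. These are their formulas for equilibrium angles and phase shifts.

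**2.2 Corollary (Connection graph and Morse–Smale property).** *The maximal compact invariant subset of $\{R>0\}$ is $\mathcal A$. Its connection graph is the inclusion order of fat sets. On $\{R>0\}$, the flow (1.1) is Morse–Smale. So is the original flow on $\mathbb R^N/2\pi\mathbb Z^N$ with frequency $\omega\neq0$.*

*Proof.* The set $\mathcal A$ is compact, as the union of the subtori $\overline{C_J}$. By (i), (ii), and (1.3), it consists of the orbits with $\inf R>0$. The Lyapunov function $R$ leaves only the $\Theta_J$ as nonwandering points in $\{R>0\}$. With (i) and (iii), this proves the claims for (1.1).

For $\omega\ne0$, each $\Theta_J$ lifts to a hyperbolic periodic orbit. Its invariant manifolds are the preimages of those of $\Theta_J$ under the projection to $\mathbb T^{N-1}$. That projection is a submersion, and hence preserves transversality. ∎

The general theory of Morse–Smale flows now applies on the trapping region $R\ge1/(2N)$, exactly as in [DFL25]. Every $C^1$-close vector field has an attractor homeomorphic to the unperturbed one, by a homeomorphism which maps orbits to orbits; see [PS70] and [HMO02, chapter 6].

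The remaining two statements are the supplement.

**2.3 Theorem (Uncoupling).** *There is a homeomorphism $h$ of $\mathcal A$ which maps the oriented orbits of (1.1) onto those of*

$$\dot\varphi_j=-\sin\varphi_j,\qquad j=1,\dots,N.\tag{2.2}$$

*It commutes with permutations, fixes each $\Theta_J$, and preserves all clusters and the order of the $\varphi_j$.*

**2.4 Corollary (Concatenation and finite 2-shift).** *Let $I_0\subsetneq\dots\subsetneq I_n$ be fat, let $\gamma_\ell\subset H(I_{\ell-1},I_\ell)$ be orbits, and let $\varepsilon>0$. Then some orbit in $H(I_0,I_n)$ follows $\gamma_1,\dots,\gamma_n$ successively within distance $\varepsilon$, up to reparametrization of time. Each rebel keeps its sign.*

*If each step adds one oscillator, there are exactly two choices for each $\gamma_\ell$. The resulting $2^n$ concatenations lie in distinct components of $H(I_0,I_n)$.*

## 3 Equilibria

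We prove part (i) by the standard computation. At an equilibrium with $Z\ne0$, equation (1.2) gives $z_j=\pm Z/R$ for all $j$. The plus signs form a fat set, because the $z_j$ average to $Z$. So these equilibria are the $\Theta_J$, and each $\Theta_J$ is indeed stationary. There are finitely many. The convergence claims therefore follow from monotonicity of $R$ and connectedness of limit sets.

Put $e_j=1$ for $j\in J$ and $e_j=-1$ otherwise. The linearization at $\Theta_J$ acts on $\mathbb R^N/\mathbb R\mathbf 1$ by

$$(L\xi)_j=\frac1N\sum_ke_je_k(\xi_k-\xi_j)=e_j\Big(\frac1N\sum_ke_k\xi_k-R_J\,\xi_j\Big).$$

Zero-sum vectors supported in $J$ have eigenvalue $-R_J$. Zero-sum vectors supported in $J^c$ have eigenvalue $+R_J$. If $J^c\neq\emptyset$, the one remaining direction is $e$, with $Le=e-R_J\mathbf 1\equiv e$ and eigenvalue $1$. Hence $\Theta_J$ is hyperbolic of index $|J^c|$, and

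$$E^s=\Big\{\xi:\ \xi_k=0\text{ for }k\notin J,\ \ \sum_j\xi_j=0\Big\}.\tag{3.1}$$

This proves (i). ∎

## 4 Unstable manifolds

Subtracting two of the equations (1.2) gives a linear equation for each chord:

$$\tfrac{d}{dt}(z_j-z_k)=-\tfrac12\bar Z(z_j+z_k)\,(z_j-z_k).$$

Consequently

$$|z_j-z_k|(t)=|z_j-z_k|(0)\,\exp\Big(-\int_0^ta_{jk}\Big),\qquad a_{jk}:=\tfrac12\operatorname{Re}\big(\bar Z(z_j+z_k)\big).\tag{4.1}$$

In particular, oscillators neither merge nor split in finite time. Each $C_J$ is invariant, and the order of the $\varphi_j$ is constant along its orbits.

**4.1 Lemma (Rigid clusters).** *$J$ is a cluster on $W^u(\Theta_J)$. If $J^c\ne\emptyset$, then $J^c$ is a cluster on $W^s(\Theta_J)$.*

*Proof.* At $\Theta_J$ we have $a_{jk}=R_J>0$ for $j,k\in J$, and $a_{jk}=-R_J<0$ for $j,k\notin J$. So the exponential in (4.1) is unbounded in two cases:

* on $W^u(\Theta_J)$, for $j,k\in J$ and $t\to-\infty$;
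* on $W^s(\Theta_J)$, for $j,k\notin J$ and $t\to+\infty$.

Chords have length at most 2, so these chords vanish. An oscillator of $J$ never coincides with one of $J^c$, since the two are antipodal in the limit. ∎

**Proof of (ii).** The lemma says $W^u(\Theta_J)\subseteq C_J$ for every fat $J$. Conversely, an orbit in $C_I$ satisfies $R\ge R_I>0$, by (1.3). By (i), it lies in some $W^u(\Theta_J)\subseteq C_J$. The cubes are disjoint, so $J=I$. Since $W^u(\Theta_I)$ and $C_I$ both have dimension $|I^c|$, they also agree as manifolds. ∎

**Proof of (iv), and of necessity in (iii).** Consider a nonstationary orbit in $H(I,J)$. The oscillators of $I$ coincide along it, and hence at $\Theta_J$. Since $I$ is too large for $J^c$, we get $I\subseteq J$. Strict increase of $R$ excludes $I=J$.

By the lemma, $I$ and $J^c$ are clusters. For $j\notin I$, the continuous function $\varphi_j(t)\in(0,2\pi)$ starts at $\pi$. It ends at $\pi$ if $j\notin J$, and at $0$ or $2\pi$ if $j\in J$. The order of the phases is constant, so these limits imply (2.1). ∎

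## 5 Stable manifolds and transversality

Fix fat sets $I\subseteq J$ and an index $i\in I$. Near $\Theta_J$, use the coordinates

$$x_j=\vartheta_j-\vartheta_i\quad(j\in J\setminus\{i\}),\qquad y_k=\vartheta_k-\vartheta_i-\pi\quad(k\notin J)$$

on the box $U$ where all $|x_j|,|y_k|<1$. No oscillator of $J^c$ meets oscillator $i$ in $U$. Therefore (ii) reads

$$W^u(\Theta_I)\cap U=\{(x,y)\in U:\ x_j=0\iff j\in I\}.\tag{5.1}$$

*This is a condition on $x$ alone.*

By (3.1), the projection $(x,y)\mapsto x$ maps $E^s$ isomorphically onto $x$-space. Indeed, both have dimension $|J|-1$, and a zero-sum vector which is constant on its support $J$ vanishes. By the inverse function theorem, a small disc in $W^s(\Theta_J)$ is thus a smooth graph

$$D=\{(x,\eta(x)):\ |x|<\delta\}.\tag{5.2}$$

*This leaves $x$ free.* Choose $\delta$ so small that forward orbits of $D$ stay in $U$. Intersecting (5.1) with (5.2), we obtain

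$$H(I,J)\cap D=\{(x,\eta(x)):\ |x|<\delta,\quad x_j=0\iff j\in I\}.\tag{5.3}$$

Every orbit of $H(I,J)$ passes through this set. All remaining claims can be read off.

**Proof of (iii).** The set (5.3) is nonempty, of dimension $|J|-|I|$. For $I\ne J$, its orbits are nonstationary. At each of its points, the tangent space of (5.1) contains all $y$-directions, and the tangent space of the graph (5.2) is complementary to them. This is transversality. The flow carries it to all of $H(I,J)$. ∎

**Proof of (v).** Along the forward orbit of a point in (5.3), each rebel coordinate $x_j$ tends to $0$ without vanishing. If $x_j>0$, then $\varphi_j=x_j\to0$. If $x_j<0$, then $\varphi_j=2\pi+x_j\to2\pi$. Thus $s_j=-\operatorname{sign}x_j$. Now pick a small $x$ which vanishes on $I$, is constant on each $K_\mu$, and satisfies

$$x_{K_{r+1}}<\dots<x_{K_m}<0<x_{K_1}<\dots<x_{K_r}.$$

The orbit through $(x,\eta(x))$ has the prescribed clusters, order, and signs. ∎

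**Proof of (vi).** The part of (5.3) with a given sign vector is a graph over an open orthant of a ball. It is nonempty, connected, and relatively open. The same then holds for the union of its orbits. These $2^{|J|-|I|}$ unions cover $H(I,J)$. They are disjoint, because the signs are constant on orbits. ∎

This completes the proof of theorem 2.1.

## 6 Uncoupling and concatenation

**Proof of theorem 2.3.** On $\mathcal A$, define

$$u_j=\cot(\varphi_j/2)\in\mathbb R\cup\{\infty\},\qquad A+\mathrm iB=\frac1N\sum_ke^{\mathrm i\varphi_k}.$$

The coordinates $u$ identify $C_I$ with $\mathbb R^{I^c}$, and turn (2.2) into $\dot u=u$. The real functions $A,B$ are smooth on each subtorus $\overline{C_I}$, and hence continuous on $\mathcal A$. The fat cluster ensures $A\ge1/N$. By (1.2),

$$\dot\varphi_j=B(\cos\varphi_j-1)-A\sin\varphi_j,\qquad\text{that is,}\qquad \dot u_j=Au_j+B.$$

Divide the vector field by $A$, and let $p\mapsto p_\tau$ be the resulting flow on $\mathcal A$. Then $u_j'=u_j+g$, where $g=B/A$ is bounded and continuous. Define $h$ by

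$$u_j(h(p))=u_j(p)+w(p),\qquad w(p):=\int_0^\infty e^{-\tau}g(p_\tau)\,d\tau.\tag{6.1}$$

The function $w$ is bounded, continuous, permutation invariant, and zero at equilibria. So $h$ is continuous and has the stated invariance properties. Along orbits, $w'=w-g$. Hence $v:=u\circ h$ satisfies $v'=v$, which is (2.2).

The map $h$ sends each line $u+\mathbb R\mathbf 1$ in $C_I$ into itself, with bounded continuous displacement. It is therefore surjective.

To prove injectivity, suppose $h(p)=h(q)$. Then $p,q$ lie in the same $C_I$, and we may assume $I^c\neq\emptyset$. Since $h(p_\tau)=h(q_\tau)$ for all $\tau$, we have

$$u(p_\tau)-u(q_\tau)=d(\tau)\mathbf 1,\qquad d\text{ bounded},\qquad d'=d+g(p_\tau)-g(q_\tau).$$

Both orbits converge to equilibria, where all $u_j\in\{0,\infty\}$. Since $d$ is bounded, they converge to the same $\Theta_J$, and so does the segment between them.

Differentiation along $\mathbf 1$ is the vector field $\partial=\sum_k(\cos\varphi_k-1)\,\partial_{\varphi_k}$, which is smooth on $\overline{C_I}$. At $\Theta_J$ we find $B=0$ and $\partial B=2|J^c|/N$, so $\partial g\ge0$ there. The mean value theorem gives $d'=\kappa(\tau)d$ with $\kappa\ge\frac12$, for large $\tau$. Boundedness forces $d=0$, and hence $p=q$.

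A continuous bijection of the compact metric space $\mathcal A$ is a homeomorphism. ∎

**Proof of corollary 2.4.** The map $h^{-1}$ is uniformly continuous. It preserves the signs of rebels, because $w$ is bounded. So it suffices to treat $v'=v$.

Write $h(\gamma_\ell)=\{e^\tau v^\ell\}$. The components of $v^\ell$ are infinite on $I_{\ell-1}$, finite and nonzero on $I_\ell\setminus I_{\ell-1}$, and zero outside $I_\ell$. For large $T$, put

$$v_j=\infty\ \text{ on } I_0,\qquad v_j=e^{-\ell T}v^\ell_j\ \text{ on } I_\ell\setminus I_{\ell-1},\qquad v_j=0\ \text{ outside } I_n.$$

The orbit of $v$ connects $\Theta_{I_0}$ to $\Theta_{I_n}$ with the required signs. For $|\tau|\le T/2$, the phases of $e^{\ell T+\tau}v$ and $e^\tau v^\ell$ differ by $O(e^{-T/2})$ modulo $2\pi$. The estimate extends to all $\tau\le0$ if $\ell=1$, and to all $\tau\ge0$ if $\ell=n$. This proves shadowing.

If a step adds one oscillator, then (iii) and (vi) show that $H(I_{\ell-1},I_\ell)$ consists of two invariant curves without equilibria. These are two orbits. Distinct sign sequences belong to distinct components of $H(I_0,I_n)$, again by (vi). ∎

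## 7 Discussion

### 7.1 Comparison with earlier proofs

In [DFL25], existence, transversality, and swarms are treated separately. The 3-cluster connections come from a global phase portrait on a fundamental triangle of a projected period lattice. Transversality comes from symmetry-adapted coordinates. Swarms are then assembled from 3-cluster orbits by transversality and the $\lambda$-lemma.

Here the single formula (5.3) replaces all three arguments. It suffices because of the *equality* $W^u(\Theta_I)=C_I$: the source of an orbit can be recognized at any one of its points, even next to the target.

Burns et al. [BMPRS26] identify the closure of each unstable manifold as a subtorus, so statement (ii) is essentially known from their work. They show that the flow on each subtorus is orbit equivalent to (2.2). Their proof uses a homotopy of Morse–Smale vector fields and structural stability. The count (vi) can also be derived from that result.

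Section 8.3 of [DFL25] points out that it is unclear whether this abstract equivalence respects clusters. The explicit map (6.1) does respect them, on all subtori simultaneously.

### 7.2 Sources of the ingredients

The inclusions of lemma 4.1 appear in [DFL25, lemma 4.1], with a proof by equivariance. The final linear algebra step of our transversality proof is also theirs, in different coordinates. The instability argument which we use for the minority is due to Benedetto, Caglioti, and Montemagno [BCM15]. We apply it to the majority as well, in reverse time.

The critical points $\Theta_J$ and their indices are classical for planar linkages. See Farber and Schütz [FS07], who also use the subtori $\overline{C_J}$ and credit the index formula to Walker and Hausmann. The spectrum at $\Theta_J$ is computed in [DFL25], [BMPRS26], and [KL26].

The Riccati form (1.2) expresses the Möbius group action of [WS94] and [MMS09]. Our affine equation for $u_j$ is that action, with the fat cluster placed at infinity. The integral in (6.1) is the Lyapunov–Perron formula for a bounded solution.

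## References

[BCM15] D. Benedetto, E. Caglioti, and U. Montemagno. On the complete phase synchronization for the Kuramoto model in the mean-field limit. *Commun. Math. Sci.* **13** (2015); arXiv:1407.6551.

[BMPRS26] D. Burns, G. Malajovich, C. Pugh, I. Rajapakse, and S. Smale. Global analysis of the Kuramoto flow. arXiv:2605.22983 (2026).

[DFL25] J.-Y. Dai, B. Fiedler, and A. López-Nieto. Transient rebellions in the Kuramoto oscillator: Morse–Smale structural stability and connection graphs of finite 2-shift type. arXiv:2512.02937 (2025). Numbering refers to the revised version.

[FS07] M. Farber and D. Schütz. Homology of planar polygon spaces. *Geom. Dedicata* **125** (2007), 75–92.

[HMO02] J.K. Hale, L.T. Magalhães, and W.M. Oliva. *Dynamics in Infinite Dimensions.* 2nd ed., Springer, New York 2002.

[KL26] C. Kuehn and G. Landi. Unstable manifolds for the Kuramoto model: Convergence to the Ott–Antonsen manifold. arXiv:2608.24453 (2026).

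[Kur75] Y. Kuramoto. Self-entrainment of a population of coupled non-linear oscillators. *Lect. Notes Phys.* **39**, Springer, Berlin 1975, 420–422.

[MMS09] S.A. Marvel, R.E. Mirollo, and S.H. Strogatz. Identical phase oscillators with global sinusoidal coupling evolve by Möbius group action. *Chaos* **19** (2009), 043104.

[PdM82] J. Palis and W. de Melo. *Geometric Theory of Dynamical Systems.* Springer, New York 1982.

[PS70] J. Palis and S. Smale. Structural stability theorems. In *Global Analysis*, Proc. Sympos. Pure Math. **14**, AMS, Providence 1970, 223–231.

[WS94] S. Watanabe and S.H. Strogatz. Constants of motion for superconducting Josephson arrays. *Physica D* **74** (1994), 197–253.
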